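# SHARP LIMITS ON THE SPREADING AND ENTROPY OF A FREE QUANTUM PARTICLE AT A FINITE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a free quantum particle in a homogeneous, isotropic, memoryless reservoir obeying detailed balance, with no form assumed for the master equation. We prove that the diffusion constant is at least $\hbar/2m$. Exactly one dynamics attains this value, and we give its energy and entropy at all times. Whenever the momentum distribution relaxes exponentially, the entropy per degree of freedom is asymptotically at least $k_B[1+\frac12\ln(k_BTt/\hbar)]$. This law is sharp and contains neither the mass nor the coupling strength.

An isolated wave packet keeps its energy and remains a pure state. In a space at temperature $T$ it exchanges heat and acquires entropy. How much of this process is fixed by $T$ and $\hbar$ alone? Peng addressed the question with a model of diffraction at the edge of the matter wave.[1] He obtained an energy relaxing at the rate $1.256\,k_BT/h$ and an entropy tending to $k_B/2$ per degree of freedom, later revised to $1.27k_B$.[2] These results rest on a postulated partition function rather than on an evolution of the quantum state.

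Such evolutions are best understood in the Gaussian case, where they are exactly solvable.[3] There complete positivity is known to require position diffusion,[4] which adds at least $\hbar^2\gamma/16mk_BT$ to Einstein's constant $k_BT/m\gamma$ in the standard equation with friction rate $\gamma$.[5,6] The closest work beyond that case is by Clark, De Roeck and Maes.[7] For bounded generators on a lattice they proved a central limit theorem for the position, and under a symmetry assumption they showed that the added term is nonnegative. Nussinov and Chakrabarty bounded a truncated Green–Kubo integral and estimated the bound semiclassically to be of order $\hbar/m$.[8] Rigorous Planckian bounds are also known for the time needed by a device that must thermalize several different Hamiltonians.[9]

Here we show that the Gaussian value is a lower bound for every dynamics in a general class, including collisions with arbitrary momentum transfer, and that no other dynamics attains it. This singles out one parameter-free law for the energy, Eq. (20). We then determine the long-time density matrix in trace norm and derive the entropy, including its additive constant, Eqs. (31) and (32).

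The particle moves in $d$ dimensions with $H=p^2/2m$. We set $\hbar=m=k_BT=1$ and measure entropy in units of $k_B$, except where the constants are shown. The Maxwell density is $M(p)=(2\pi)^{-d/2}e^{-p^2/2}$, and we call the pure state with momentum wave function $\varphi=\sqrt M$ the thermal packet. The evolution $\rho_t=\Phi_t(\rho)$ is subject to four conditions.

(i) The $\Phi_t$ form a strongly continuous semigroup of completely positive, trace-preserving maps.

(ii) They commute with translations, rotations and reflections.

(iii) They obey detailed balance with time reversal.[10] That is, for trace-class $A$ and $B$,

$$\mathrm{Tr}[\tilde B\,\Phi_t(e^{-H/2}Ae^{-H/2})]=\mathrm{Tr}[\tilde A\,\Phi_t(e^{-H/2}Be^{-H/2})],\qquad(1)$$

where the tilde is transposition in the position representation.

(iv) The thermal packet has finite $\langle x^2\rangle_t$ for all $t$. Ehrenfest's relation $\langle x\rangle_t=\langle x\rangle_0+\int_0^t\langle p\rangle_u\,du$ holds for smooth momentum wave functions of compact support.

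By the covariant form of Stinespring's theorem,[11] $\Phi_t$ is dilated by an isometry $V$ that intertwines $p$ with $p+P_R$, where $P_R$ is the momentum of an auxiliary system. Then $e^{iP_R\cdot x}V$ commutes with $p$, so it is multiplication by a unit vector $v(p)$. Realizing the auxiliary space as $L^2(\nu)$, with $-P_R$ acting as a function $q(\omega)$, gives

$$\Phi_t(\rho)=\int\nu(d\omega)\,e^{iq\cdot x}v_\omega(p)\,\rho\,v_\omega(p)^*e^{-iq\cdot x},\qquad\|v(p)\|_\nu=1.\qquad(2)$$

The dependence of $\nu,q,v$ on $t$ is suppressed. We write $(\cdot,\cdot)_\nu$ for the scalar product and $\mathbb E$ for the average with weight $M(p)|v_\omega(p)|^2dp\,\nu(d\omega)$. For functions of $p$ alone this is the Maxwell average, and $\|b\|^2=\mathbb E|b|^2$ defines the norm of $L^2(M)$. The letter $c$ denotes positive constants.

As in Ref. [7], the components $\rho_k(p)=\rho(p+k/2,p-k/2)$ evolve separately. Equation (2) gives $\int b\,(\Phi_t\rho)_k\,dp=\int(K_t^kb)\rho_k\,dp$ for bounded $b$, with

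$$K_t^kb(p)=\big(v_-,\,b(p+q)\,v_+\big)_\nu,\qquad v_\pm=v(p\pm k/2).\qquad(3)$$

For each $k$ these operators form a semigroup. By inversion symmetry, the tilde in Eq. (1) may be replaced by transposition in the momentum representation. Also, $(e^{-H/2}Ae^{-H/2})_k$ is proportional to $e^{-k^2/8}MA_k$. Testing with smooth compactly supported kernels and using continuity in $k$ shows that Eq. (1) is equivalent to

$$\mathbb E[a\,K_t^kb]=\mathbb E[b\,K_t^ka].\qquad(4)$$

Hence a component $\rho_k=Mf$ evolves into $MK_t^kf$. Since $K_t^k$ contracts the supremum norm, it also contracts $L^1(M)$. At $k=0$, Eq. (4) says that $p$ and $p+q$ have a symmetric joint law. Both are therefore Maxwellian, and $K_t\equiv K_t^0$ is a continuous semigroup of self-adjoint contractions on $L^2(M)$.

The velocity correlation function and the initial friction rate are

$$C(t)=\mathbb E[p_1K_tp_1]=\int e^{-st}\mu(ds),\qquad\gamma=-\dot C(0^+)=\int s\,\mu(ds),\qquad(5)$$

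where the spectral measure $\mu$ is a probability measure on $[0,\infty)$.

We begin with the spreading $X(t)=\langle x_1^2\rangle_t-\langle x_1^2\rangle_0$ of the thermal packet. A prime denotes $\partial/\partial p_1$. Condition (iv) says that $\varphi v$ has square-integrable first derivatives. Since $\mathrm{Re}(v,v')_\nu=0$, Eq. (2) gives

$$X(t)=\mathbb E\|v'\|_\nu^2.\qquad(6)$$

The mean displacement of a packet $\psi$ is $\int|\psi|^2(v,iv')_\nu\,dp$, so Ehrenfest's relation reads

$$(v,iv')_\nu=\delta_t\equiv\int_0^tK_up_1\,du.\qquad(7)$$

Take $k$ along the first axis, and let $k$ also denote its signed length. The difference quotients of $\varphi v$ and $\varphi$ converge in $L^2(dp)$, and $v$ is bounded. Hence $(v_\pm-v)/k\to\pm v'/2$ in Maxwell mean square. The number $\mathbb EK_t^k1$ is real by inversion symmetry, and $1-\mathrm{Re}(v_-,v_+)_\nu=\frac12\|v_+-v_-\|_\nu^2$. Therefore

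$$K_t^k1=1-ik\delta_t+o(k)\ \text{ in }L^2(M),\qquad\mathbb EK_t^k1=1-\tfrac12X(t)k^2+o(k^2).\qquad(8)$$

By Eq. (4), $\mathbb EK^k_{t+u}1=\mathbb E[(K_t^k1)(K_u^k1)]$. At order $k^2$ this is

$$X(t+u)=X(t)+X(u)+2\int_0^t\!\!\int_0^uC(s_1+s_2)\,ds_1ds_2 .$$

The function $2\int_0^t(t-u)C(u)du$ satisfies the same equation. Its difference from $X$ is additive and locally bounded below, and is thus linear:

$$X(t)=2D_qt+2\int_0^t(t-u)C(u)\,du.\qquad(9)$$

To bound $D_q$, we expand a square and integrate the cross term by parts:

$$\mathbb E\big\|v'+\tfrac14q_1v\big\|_\nu^2=X(t)+\tfrac14\mathbb E[p_1q_1]+\tfrac1{16}\mathbb Eq_1^2=X(t)-\frac{1-C(t)}8.\qquad(10)$$

Here we used $\mathbb E[p_1q_1]=C-1$ and $\mathbb Eq_1^2=2(1-C)$. The left side is nonnegative. Dividing by $t\to0$ shows that $\gamma$ is finite and $D_q\ge\gamma/16$. Jensen's inequality in Eq. (5) gives $C(t)\ge e^{-\gamma t}$. Thus, at all times,

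$$X(t)\ge\frac{\gamma t}8+\frac2{\gamma^2}\big(\gamma t-1+e^{-\gamma t}\big).\qquad(11)$$

*For every dynamics satisfying (i)–(iv), the diffusion constant $D=\lim X(t)/2t=D_q+\int_0^\infty C\,dt$ therefore obeys*

$$D\ge\frac{k_BT}{m\gamma}+\frac{\hbar^2\gamma}{16mk_BT}\ge\frac{\hbar}{2m}.\qquad(12)$$

The value $D=\infty$ is allowed, and occurs if $\gamma=0$.

The first inequality is an equality for the known Gaussian semigroup[5,6,12]

$$\dot\rho=-i[H,\rho]-\gamma\sum_j\Big(\tfrac i2[x_j,\{p_j,\rho\}]+[x_j,[x_j,\rho]]+\tfrac1{16}[p_j,[p_j,\rho]]\Big).\qquad(13)$$

Its Lindblad operators are $\sqrt{2\gamma}(x_j+ip_j/4)$, with Hamiltonian $H+\frac\gamma4\sum_j\{x_j,p_j\}$. Its component semigroups $\hat K_t^k$ have the generators

$$\gamma(\nabla^2-p\cdot\nabla)-ik\cdot p-\gamma k^2/16.\qquad(14)$$

They satisfy Eq. (4) by the Feynman–Kac formula and the reversibility of the Ornstein–Uhlenbeck process. The moment equations give (iv), $C=e^{-\gamma t}$ and $D_q=\gamma/16$.

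A non-Gaussian example is free flight interrupted at rate $\gamma$ by the collisions (2) with $v_q(p)=\varphi(p+q)$ and $\nu=dq$. Its generators are $b\mapsto-ik\cdot p\,b+\gamma(e^{-k^2/8}\mathbb Eb-b)$, and $D_q=\gamma/8$. Detailed balance cannot be dropped from Eq. (12). Replacing the Lindblad operators of Eq. (13) by $\sqrt{2\gamma}(x_j+p_j/\gamma+ip_j/4)$ preserves the other conditions and the evolution of the momentum distribution. But the variance of $x_j+p_j/\gamma$ then grows at the rate $\gamma/8$, so $D=\gamma/16$ can be arbitrarily small.

We next show that Eq. (13) is the only case of equality. Suppose $\gamma>0$ and $D=1/\gamma+\gamma/16$, and put $\epsilon=1-e^{-\gamma t}$. Then $C=e^{-\gamma t}$ and Eq. (11) is an equality. Moreover $K_tp_1=e^{-\gamma t}p_1$, so that $(v,q_1v)_\nu=-\epsilon p_1$ and $\delta_t=\epsilon p_1/\gamma$. Splitting the vector in Eq. (10) into its part along $v$ and an orthogonal remainder $r$ gives

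$$v'=-\big(\tfrac14q_1+zp_1\big)v+r,\qquad z=\epsilon\big(\tfrac14+i/\gamma\big),\qquad(15)$$

$$\mathbb E\|r\|_\nu^2=\big(\gamma^{-2}+\tfrac1{16}\big)(2\gamma t-2\epsilon-\epsilon^2)=O(t^3)\quad(t\to0).\qquad(16)$$

The smallness of $r$ fixes the generator. Write $\simeq$ for equality up to $o(t)$ in $L^1(M)$. Differentiating $(v,q_1v)_\nu=-\epsilon p_1$ with Eq. (15) yields

$$(v,q_1^2v)_\nu=2\epsilon+\epsilon^2p_1^2+4\,\mathrm{Re}(q_1v,r)_\nu\simeq2\gamma t .$$

To control larger momentum transfers, let $\bar p=p_1+q_1/2$. Equation (15) implies

$$(M|v_\omega|^2)'=-(\bar p+\epsilon p_1/2)M|v_\omega|^2+2M\,\mathrm{Re}(v_\omega^*r_\omega).$$

We multiply by $q_1^2\bar p$ and integrate. All moments of $p$ and $q$ are bounded uniformly in $t$, because $p$ and $p+q$ are Maxwellian. The Cauchy–Schwarz inequality, Eq. (16) and $\mathbb Eq_1^2=2\epsilon$ then give $\mathbb E[q_1^2\bar p^2]=2\epsilon+O(t^{3/2})$. Exchanging $p$ and $p+q$ fixes $\bar p$ and reverses $q$, so we also have

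$$-3\epsilon=\mathbb E[q_1p_1^3]=-\tfrac32\mathbb E[q_1^2\bar p^2]-\tfrac18\mathbb Eq_1^4 .$$

It follows that $\mathbb Eq_1^4=O(t^{3/2})$ and $\mathbb E|q_1|^3=O(t^{5/4})$. Taylor's formula and isotropy now give, uniformly for bounded $y$,

$$(v,e^{iy\cdot q}v)_\nu\simeq1-\gamma t\,(iy\cdot p+y^2).\qquad(17)$$

To reach $k\ne0$, differentiate $\Gamma=(v_-,e^{iy\cdot q}v_+)_\nu$ with $k$ along the first axis. The terms in $q_1$ from Eq. (15) cancel, leaving

$$\big|\partial_k\Gamma+\epsilon\,(ip_1/\gamma+k/8)\Gamma\big|\le\tfrac12\sum_\pm\|r(p\pm k/2)\|_\nu.\qquad(18)$$

By Cauchy–Schwarz, the Maxwell average of the right side is at most $e^{k^2/8}O(t^{3/2})$. We integrate outward from Eq. (17); the propagator of Eq. (18) has modulus at most one. Using isotropy again, we find for every fixed vector $k$

$$K_t^ke^{iy\cdot p}\simeq e^{iy\cdot p}\big[1-t\,(ik\cdot p+\gamma k^2/16+i\gamma y\cdot p+\gamma y^2)\big]\simeq\hat K_t^ke^{iy\cdot p}.\qquad(19)$$

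Now fix any $t$, put $\tau=t/l$, and write

$$K_t^k-\hat K_t^k=\sum_{j=0}^{l-1}K^k_{j\tau}(K_\tau^k-\hat K_\tau^k)\hat K^k_{(l-1-j)\tau}.$$

By Eq. (14), $\hat K_u^k$ maps $e^{iy\cdot p}$ to $e^{iy(u)\cdot p}$ times a number of modulus at most one, where $\dot y=-k-\gamma y$. Each of the $l$ terms, applied to $e^{iy\cdot p}$, is therefore uniformly $o(1/l)$ in $L^1(M)$. Letting $l\to\infty$ shows that the two evolutions agree on all Weyl operators, and so they coincide.

*For each $\gamma>0$, Eq. (13) is thus the only dynamics saturating the first inequality in Eq. (12). In particular, exactly one dynamics has $D=\hbar/2m$, namely Eq. (13) with $\gamma=4k_BT/\hbar$.* For this dynamics the energy of a particle of initial energy $E_0$ is

$$E(t)=E_0e^{-8k_BTt/\hbar}+\frac d2k_BT\big(1-e^{-8k_BTt/\hbar}\big).\qquad(20)$$

Its entropy $S=-\mathrm{Tr}\rho_t\ln\rho_t$ is also explicit. For an initial minimum-uncertainty packet with momentum variance $w$ per direction, the covariances are, with $\epsilon=1-e^{-4t}$,

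$$V_{pp}=1+(w-1)(1-\epsilon)^2,\qquad V_{xp}=\tfrac\epsilon4\big[1+(w-1)(1-\epsilon)\big],$$

$$V_{xx}=\tfrac1{4w}+t-\tfrac\epsilon8+\tfrac1{16}(w-1)\epsilon^2 .$$

The standard entropy formula for Gaussian states[13] gives

$$S(t)=d\,g\Big(\sqrt{V_{xx}V_{pp}-V_{xp}^2}\Big),\qquad g(\xi)=(\xi+\tfrac12)\ln(\xi+\tfrac12)-(\xi-\tfrac12)\ln(\xi-\tfrac12).\qquad(21)$$

We turn to the entropy for a general reservoir. Variances bound an entropy only from above, so Eq. (12) is not enough, and we must control the whole density matrix. From here on we assume that the momentum distribution relaxes exponentially.

(v) For some $\lambda>0$, $\|K_tb\|\le e^{-\lambda t}\|b\|$ whenever $\mathbb Eb=0$.

This makes $D$ finite. It holds with $\lambda=\gamma$ for Eq. (13) and for the collision model. Write $\Pi b=\mathbb Eb$ and $Q=1-\Pi$.

Condition (v) concerns only populations. For discrete spectra, the population relaxation rate need not control the coherences,[14] but here it does. The operators $U_\pm b=\varphi^{-1}(p)\,(\varphi b)(p\mp k/2)$ are unitary on $L^2(M)$. Inserting $2|v_+v_-|\le e^{q\cdot k/4}|v_+|^2+e^{-q\cdot k/4}|v_-|^2$ in Eq. (3) and shifting $p$ gives

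$$\big|\mathbb E[aK_t^kb]\big|\le\tfrac12\sum_\pm\mathbb E\big[(U_\pm|a|)\,K_t(U_\pm|b|)\big].\qquad(22)$$

Hence $\|K_t^k\|\le\|\frac12\sum_\pm U_\pm^\dagger K_tU_\pm\|$. By (v), $0\le K_t\le e^{-\lambda t}+(1-e^{-\lambda t})\Pi$. The unit vectors $U_\pm^\dagger1$ have overlap $e^{-k^2/8}$, so the mean of their projectors has norm $(1+e^{-k^2/8})/2$. Therefore $\|K_t^k\|\le1-\frac12(1-e^{-\lambda t})(1-e^{-k^2/8})$. Applying this to $l$ steps of length $t/l$ and letting $l\to\infty$, we obtain

$$\|K_t^k\|\le\exp\big[-\tfrac12\lambda t\,(1-e^{-k^2/8})\big].\qquad(23)$$

Only $|k|\lesssim t^{-1/2}$ survives, and there we need the exact rate. Take small $k$ along the first axis and put $W=K_1^k$. Equation (3) and the convergence of the difference quotients give

$$\|(W-K_1)b\|\le c|k|\sup|b|.\qquad(24)$$

In particular, $W\to K_1$ strongly as $k\to0$.

We claim that $\|QWQ\|\le\theta<1$ for all sufficiently small $k$. Otherwise there would be a sequence $k\to0$ and unit vectors $a,b$ of zero mean with $|\mathbb E[aWb]|\to1$. Both terms in Eq. (22) would tend to one. Condition (v) would then force $U_+|b|\to1$, and hence $|b|\to1$, in $L^2(M)$. Thus $b$ would lie within $o(1)$ of a function of modulus one, and Eq. (24) would give $|\mathbb E[aK_1b]|\to1$. This contradicts (v).

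Since $\|QW1\|=O(k)$, the claim and Eq. (4) give, by iteration,

$$\|W^jQ\|=\|QW^j\|\le\theta^j+c|k|.\qquad(25)$$

We now use the corrector $\chi=\int_0^\infty K_up_1du$, a standard device for Markov processes.[15] It satisfies $\delta_1=(1-K_1)\chi$. Equations (5) and (9) give $\frac12X(1)+\mathbb E[\chi\delta_1]=D$. Put $\ell=1-ik\chi$ and $\eta=W\ell-\ell$. From Eqs. (4) and (8),

$$\eta=-ik(W-K_1)\chi+o(k)=o(k),\qquad\mathbb E\eta=\mathbb E[\ell\,(W1-1)]=-Dk^2+o(k^2).$$

For a unit vector $f$, let $a_j=\mathbb E[\ell\,W^jf]=\mathbb E[W^jf]+O(k)$. Then, uniformly in $j$ and $f$,

$$a_{j+1}-a_j=\mathbb E[\eta\,W^jf]=-Dk^2a_j+o(k^2)+\theta^jo(k).$$

Summing this recursion and using Eq. (25) shows that $\|W^j-e^{-Djk^2}\Pi\|\to0$ as $j\to\infty$ with $jk^2$ bounded.

A remaining time step $u\in[0,1]$ has no effect on this limit. Indeed, $\mathbb EK_u^k1=e^{k^2/8}\mathrm{Tr}[e^{-ik\cdot x}\Phi_u(|\varphi\rangle\langle\varphi|)]$ is jointly continuous in $(u,k)$, so $\|K_u^k1-1\|^2\le2(1-\mathbb EK_u^k1)\to0$ uniformly in $u$. By isotropy, for every vector $\kappa$,

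$$\big\|K_t^{\kappa/\sqrt t}-e^{-D\kappa^2}\Pi\big\|\to0\qquad(t\to\infty).\qquad(26)$$

We can now identify the late-time state. Let $\rho$ be any initial state, with momentum density $n(p)$, and put $N=t^{d/2}$. For large $t$, let $\sigma_t$ be the Gaussian state with components $Me^{-Dtk^2}$. Let $J$ be the projector onto the momenta at which $n\le t^{1/4}M$. Then $J\rho J\to\rho$ in trace norm. Positivity gives $|\rho_k(p)|^2\le n(p+k/2)\,n(p-k/2)$, so the functions $f_k=(J\rho J)_k/M$ obey

$$|f_k|\le t^{1/4}e^{-k^2/8},\qquad|\mathbb Ef_k|\le1,\qquad\mathbb Ef_{\kappa/\sqrt t}\to1 .$$

With $A_t=\Phi_t(J\rho J)$ and $k=\kappa/\sqrt t$, the Hilbert–Schmidt distance satisfies

$$N\|A_t-\sigma_t\|_{\rm HS}^2\le\int d\kappa\,\big\|K_t^kf_k-e^{-D\kappa^2}\big\|^2\to0.\qquad(27)$$

To justify the limit, note that Eq. (25) gives $\|K_t^kQf_k\|=O(t^{-1/4})$ at fixed $\kappa$. The integrand therefore tends to zero by Eq. (26). For $|k|$ below a small fixed $k_0$, we apply Eq. (25) to the first half of the time interval and Eq. (23) to the second. This bounds $\|K_t^kf_k\|$ by a constant times $(1+|\kappa|)e^{-c\kappa^2}$, so dominated convergence applies. For $|k|>k_0$, the bound $\|K_t^kf_k\|\le t^{1/4}e^{-ct}e^{-k^2/8}$ makes the contribution exponentially small.

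The state $\sigma_t$ is a product of $d$ oscillator thermal states with mean occupation $\sqrt{2Dt}-\frac12$. For any $\zeta>0$ it has a spectral projector $R$ of rank $O(N)$ with $\mathrm{Tr}\,\sigma_tR\ge1-\zeta$. By Eq. (27) and Cauchy–Schwarz, $R(A_t-\sigma_t)R\to0$ in trace norm. Any positive $A$ of trace at most one satisfies $\|A-RAR\|_{\rm tr}\le2[\mathrm{Tr}A(1-R)]^{1/2}$. Hence $\limsup\|A_t-\sigma_t\|_{\rm tr}\le4\sqrt\zeta$. Since $\zeta$ is arbitrary and $\Phi_t$ contracts the trace distance, *every initial state satisfies*

$$\|\rho_t-\sigma_t\|_{\rm tr}\to0.\qquad(28)$$

Passing to the entropy needs one more step, because the number of occupied levels grows with $t$. Fix $L>1$, write $\ln_+=\max(\ln,0)$, and decompose

$$-s\ln(Ns)=F(s)+F_<(s)-F_>(s),\qquad F_<(s)=s\ln_+\frac1{LNs},\quad F_>(s)=s\ln_+\frac{Ns}L.\qquad(29)$$

Evaluated on a state, the left side has trace $S-\ln N$. The function $F$ has Lipschitz constant $1+\ln L$, independently of $N$. The $\ell^1$ distance between the ordered eigenvalues of two states is at most the trace norm of their difference.[16] Equation (28) thus gives $\mathrm{Tr}F(\rho_t)-\mathrm{Tr}F(\sigma_t)\to0$.

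For the large eigenvalues, assume that $\int n\ln(n/M)\,dp<\infty$, that is, the initial momentum distribution has finite free energy. Let $B_t=\Phi_t((1-J)\rho(1-J))$. Then $\rho_t\le2A_t+2B_t$, and

$$\mathrm{Tr}B_t\le\frac4{\ln t}\int_{n>t^{1/4}M}n\ln\frac nM\,dp=o(1/\ln t).$$

Because $F_>$ is increasing and convex, so is its trace as a function of a positive operator. Moreover $F_>(s)\le Ns^2/L$, and $F_>(s)\le s\ln4N$ for $s\le4$. Hence

$$\mathrm{Tr}F_>(\rho_t)\le\tfrac12\mathrm{Tr}F_>(4A_t)+\tfrac12\mathrm{Tr}F_>(4B_t)\le\frac{8N}L\|A_t\|_{\rm HS}^2+o(1)\le\frac cL+o(1).$$

The last step uses Eq. (27) and $N\|\sigma_t\|^2_{\rm HS}=O(1)$. The latter also gives $\mathrm{Tr}F_>(\sigma_t)\le c/L$.

For the small eigenvalues, put $\alpha=1/(d+2)$, so that $F_<(s)\le\alpha^{-1}s^{1-\alpha}(LN)^{-\alpha}$. The oscillator $Y=1+p^2+x^2/t$ has eigenvalues $1+(2j_1+\dots+2j_d+d)/\sqrt t$. Listed in increasing order as $e_j$, they satisfy $\sum e_j^{-d-1}=O(N)$. The decreasing eigenvalues $s_j$ of any state $\varrho$ obey $\sum s_je_j\le\mathrm{Tr}\varrho Y$, by the min-max principle. Hölder's inequality then gives

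$$\mathrm{Tr}F_<(\varrho)\le cL^{-\alpha}(\mathrm{Tr}\varrho Y)^{1-\alpha}.\qquad(30)$$

Since $\mathrm{Tr}\,\sigma_tY$ is bounded and $F_<\ge0$, we have $\liminf[S(\rho_t)-S(\sigma_t)]\ge-c/L-cL^{-\alpha}$. We may now let $L\to\infty$.

Suppose further that $n\le cM$ and $\langle x^2\rangle_0<\infty$. This includes the sharply peaked packets of Ref. [1], when they are taken Gaussian or smooth with compact momentum support. The momentum density stays below $cM$, so $\langle p^2\rangle_t$ is bounded. Equations (2) and (6) give $\langle x^2\rangle_t\le2\langle x^2\rangle_0+2cd\,X(t)=O(t)$. Equation (30) then controls $\rho_t$ as well, and $S(\rho_t)-S(\sigma_t)\to0$.

It remains to insert $S(\sigma_t)=d\,g(\sqrt{2Dt})$, with $g(\xi)=1+\ln\xi+o(1)$. *Under (i)–(v), every initial state with $n\le cM$ and finite $\langle x^2\rangle$ has*

$$S(t)=d\,k_B\Big[1+\frac12\ln\frac{k_BTt}\hbar+\frac12\ln\frac{2mD}\hbar\Big]+o(1).\qquad(31)$$

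*For every initial state with $\int n\ln(n/M)\,dp<\infty$, the right side is a lower bound. By Eq. (12), all these states obey*

$$S(t)\ge d\,k_B\Big[1+\frac12\ln\frac{k_BTt}\hbar\Big]-o(1).\qquad(32)$$

Asymptotic equality requires $D=\hbar/2m$. It is therefore attained by Eq. (13) with $\gamma=4k_BT/\hbar$, and by no other dynamics. The finite limiting entropies of Refs. [1,2] cannot be the von Neumann entropy of any evolution in this class, although the scaling variable $k_BTt/\hbar$ of Ref. [1] does govern the minimum.

In conclusion, a memoryless thermal reservoir cannot make a free particle diffuse more slowly than $\hbar/2m$, nor thermalize it exponentially with less entropy than Eq. (32). Both limits are reached by a single dynamics, whose energy and entropy are given by Eqs. (20) and (21). We make no claim for reservoirs with memory, and we have not constructed a microscopic reservoir that realizes the extremal friction rate. A diffusion constant below $\hbar/2m$ would show that at least one of conditions (i)–(iv) fails.
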